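# Optimal Wiretap Protocols from a Linear Seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghchi, Didier and Shokrollahi showed that over every fixed finite field there are efficient wiretap protocols with resilience $\delta$, rate $1-\delta-o(1)$, error $O(2^{-n^\alpha})$ for any $\alpha<1/3$, and zero leakage. Their proof rests on Bourgain's affine extractor, Trevisan's extractor and a composition theorem of Shaltiel. We give a short proof that uses only linear algebra and root counting, and that allows any $\alpha<1/2$. The main point is that the decoder's seed can be a linear function of the transmitted word. In a separate final section we also give a self-contained proof of their theorem on invertible affine extractors, which handles intruders who observe linear combinations of symbols.

## I. Introduction

Alice sends Bob $n$ symbols from a fixed alphabet, and an intruder with unlimited computing power reads $\delta n$ of them, at positions of his choice. Alice and Bob share no key. They want Bob to recover a long message while the intruder learns almost nothing about it, whatever values he happens to read.

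This is the wiretap II problem of Ozarow and Wyner [2]. The rate cannot exceed $1-\delta+o(1)$, and their linear scheme attains this bound when the alphabet grows with $n$. Cheraghchi, Didier and Shokrollahi [1] attained it efficiently over every fixed finite field. Their decoder obtains a seed from the received word by Bourgain's affine extractor [3]. It passes the seed to the Raz–Reingold–Vadhan version of Trevisan's extractor [4], and a theorem of Shaltiel [5] is invoked to handle the dependence between seed and word.

Later affine extractors [6], [7], [8] can take the place of Bourgain's, but each needs a substantial proof of its own. The same is true of the bit-fixing extractors in [9], [10], [11], which are designed for much lower entropy. Lin et al. [12] avoid seedless extraction against non-adaptive intruders by appending the seed to the encoding. That does not give a guarantee for every observation, since the intruder may read the seed and find that it is a bad one.

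### A. Overview of the Results

Theorem 8 is the main theorem of [1] (Theorem 29 there), with the range of $\alpha$ enlarged from $(0,1/3)$ to $(0,1/2)$. As in [1], the decoder has the form
$$f(y,x)=H_{y+g(x)}(x),$$
where $H_s$ is a linear map for each short seed $s$. The change is that $g$ is linear too.

Given the intruder's view and the seed, $x$ is then uniform on a coset of a subspace that does not depend on the seed. No composition theorem is therefore needed. A linear $g$ does not make the seed uniform, but it can keep the seed's entropy within a constant of the maximum (Lemma 5). This suffices, because the bad seeds are roots of a single polynomial whose degree is far below the number of seeds (Lemma 3 and Corollary 4).

The proof of the main theorem ends in Section VI. Section VII proves the companion theorem on invertible affine extractors (Theorem 28 of [1]) with its full parameters, again without quoting any extractor.

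### B. Origin of the Ideas

The form of the decoder and the passage from invertible extractors to protocols come from [1]. Conditioning an affine source on a linear seed is a technique of Rao [10], and linear condensers for bit-fixing sources are used in [10], [11]. The closest argument we know is recalled in [13, Section 3.2]: a prefix of an affine source of entropy rate $0.99$ can serve as a slightly deficient seed. For symbol-fixing sources, we reach every constant rate by replacing the prefix with the generator matrix of a small-bias code from [14]. Lemma 5 is an instance of the known fact that such codes are list decodable from erasures [15].

The map in Lemma 3 is the Guruswami–Umans–Vadhan condenser [16]. Its linear form and the duality in Corollary 4 are due to Cheraghchi [17]. Cohen, Doron and Goldgraber [18] analyze maps of this kind by a Moore determinant, as we do. Credits for Section VII are given there.

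## II. Preliminaries and Basic Facts

Throughout, $q$ is a fixed prime power, $\mathbb F=\mathbb F_q$, and $[n]=\{1,\dots,n\}$. Linearity and dimension are over $\mathbb F$ unless stated otherwise. For $I\subseteq[n]$, the space of vectors supported on $I$ is $\mathbb F^I$. Closeness of distributions refers to statistical distance, and *explicit* means computable in deterministic polynomial time.

An irreducible polynomial of degree $t$ over $\mathbb F$ can be found deterministically in time $\mathrm{poly}(t)$ [19]. We use this to identify $\mathbb F^t$ with $\mathbb F_{q^t}$. The trace from an extension field to $\mathbb F$ is written $\mathrm{Tr}$. The bilinear form $\mathrm{Tr}(ab)$ is nondegenerate.

**Definition 1.** An *affine source* of dimension $k$ is the uniform distribution on a coset of a $k$-dimensional subspace of $\mathbb F^n$. It is *symbol-fixing* if the subspace has the form $\mathbb F^I$. A map $f\colon\mathbb F^n\to\mathbb F^m$ is an affine (respectively, symbol-fixing) *$(k,\epsilon)$-extractor* if its output is $\epsilon$-close to uniform on every such source of dimension at least $k$.

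## III. The Formal Model

We need only the strongest case of the definition in [1], in which the third parameter, the leakage, is zero.

**Definition 2.** A *$(u,\epsilon,0)_q$-resilient wiretap protocol* of block length $n$ and rate $m/n$ consists of maps $E\colon\mathbb F^m\times\{0,1\}^r\to\mathbb F^n$ and $D\colon\mathbb F^n\to\mathbb F^m$, computable in time $\mathrm{poly}(m)$, with two properties.

1. *Decodability.* $D(E(x,z))=x$ for all $x$ and $z$.
2. *Resiliency.* Let $X,Z$ be independent and uniform, and let $Y=E(X,Z)$. For every $S\subseteq[n]$ with $|S|\le u$ and every possible value $w$ of $Y|_S$, the distribution of $X$ given $Y|_S=w$ is $\epsilon$-close to uniform.

## IV. Two Linear Constructions

### A. Seeded Maps with Few Bad Seeds

**Lemma 3.** Let $0\le u\le N$ and $1\le b\le t$ be integers. There are explicit linear maps $C_s\colon\mathbb F^N\to\mathbb F^{t\lceil u/b\rceil}$, indexed by $s\in\mathbb F_{q^t}$, such that for every subspace $U$ of dimension at most $u$, the map $C_s$ is injective on $U$ for all but at most $N^2q^b$ seeds $s$.

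*Proof.* Identify $\mathbb F^N$ with the field $K=\mathbb F[T]/(P)$, where $P$ is irreducible of degree $N$. For $v\in K$, let $\langle v\rangle\in\mathbb F[T]$ be its representative of degree less than $N$. Define
$$C_s(v)=\Big(\big\langle v^{q^{bj}}\big\rangle(s)\Big)_{0\le j<\lceil u/b\rceil}.$$

Enlarge $U$ so that it has a basis $v_1,\dots,v_u$. Write each $h\in\{0,\dots,u-1\}$ as $bj+i$ with $0\le i<b$, and form the $u\times u$ matrix $M$ over $\mathbb F[T]$ with entries
$$M_{h,l}=\big\langle v_l^{q^{bj}}\big\rangle^{q^i}.$$
Modulo $P$ this is the Moore matrix $(v_l^{q^h})$, which is nonsingular over $K$. Indeed, a dependence among its rows would give a nonzero polynomial $\sum_{h<u}c_hX^{q^h}$, of degree less than $q^u$, vanishing at all $q^u$ points of $U$. Hence $\det M$ is a nonzero polynomial, and its degree is at most $N^2q^b$.

Suppose that $C_s(v)=0$ for some $v=\sum_l a_lv_l$ with $0\ne a\in\mathbb F^u$. Entry $h$ of $M(s)a$ is $\big(\langle v^{q^{bj}}\rangle(s)\big)^{q^i}=0$. So $s$ is a root of $\det M$. ∎

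**Corollary 4.** Suppose also that $m:=N-t\lceil u/b\rceil\ge0$. There are explicit surjective linear maps $H_s\colon\mathbb F^N\to\mathbb F^m$ such that for every subspace $V$ of codimension at most $u$, we have $H_s(V)=\mathbb F^m$ for all but at most $N^2q^b$ seeds $s$.

*Proof.* Take as the rows of $H_s$ any $m$ independent vectors of $\ker C_s$, found by Gaussian elimination. If $H_s(V)\ne\mathbb F^m$, some nonzero combination of the rows lies in $V^\perp$. Then $C_s$ is not injective on $V^\perp$, which has dimension at most $u$. ∎

### B. A Linear Map That Supplies the Seed

**Lemma 5.** Let $\kappa\in(0,1]$ be a constant and let $t=o(\sqrt N)$. There is a constant $\ell$ and, for large $N$, an explicit linear map $g\colon\mathbb F^N\to\mathbb F^t$ such that $\dim g(\mathbb F^I)>t-\ell$ whenever $|I|\ge\kappa N$.

*Proof.* Fix $\ell$ with $q^{2-\ell}<\kappa$, and let $R$ be the power of $q$ with $\sqrt N\le R<q\sqrt N$. Label the coordinates $i\in[N]$ by distinct pairs $(a_i,e_i)\in\mathbb F_R^2$, and set
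$$g(x)_j=\sum_{i}x_i\,\mathrm{Tr}(e_ia_i^j),\qquad 0\le j<t.$$

Suppose that $\dim g(\mathbb F^I)\le t-\ell$. Read the vectors orthogonal to $g(\mathbb F^I)$ as polynomials of degree less than $t$. This gives an $\ell$-dimensional space $U\subseteq\mathbb F[T]$ with $\mathrm{Tr}(e_i\,c(a_i))=0$ for all $c\in U$ and $i\in I$.

At most $q^\ell t$ elements $a\in\mathbb F_R$ are roots of a nonzero member of $U$. For every other $a$, the space $\{c(a):c\in U\}$ has dimension $\ell$, so only $Rq^{-\ell}$ elements $e$ are orthogonal to it. Counting labels gives
$$|I|\le q^\ell tR+R^2q^{-\ell}\le o(N)+q^{2-\ell}N<\kappa N.\qquad∎$$

## V. Inverting Extractors

**Definition 6.** A map $f\colon\mathbb F^n\to\mathbb F^m$ is *invertible* if there is an explicit bijection $\mathsf{Inv}\colon\mathbb F^m\times\mathbb F^{n-m}\to\mathbb F^n$ with $f(\mathsf{Inv}(x,z))=x$ for all $x,z$.

For $q=2$, such a map is $0$-invertible in the sense of [1]. An explicit surjective linear map is invertible: complete its matrix to a nonsingular one and invert it.

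**Lemma 7.** For large $n$, an explicit invertible symbol-fixing $(n-u,\epsilon)$-extractor $f$ with output length $m=\Omega(n)$ is the decoder of a $(u,\epsilon+2^{-n},0)_q$-resilient wiretap protocol. If $f$ is an affine extractor, the guarantee also holds when the intruder observes any $u$ linear forms of the encoding.

*Proof.* Encode $X$ as $Y=\mathsf{Inv}(X,Z)$, so that $X=f(Y)$. If $X$ and $Z$ are independent and uniform, then $Y$ is uniform. Given any observation, $Y$ is a symbol-fixing (respectively, affine) source of dimension at least $n-u$. Hence $X$ is $\epsilon$-close to uniform.

Definition 2 supplies random bits, so we generate each symbol of $Z$ by reducing a random $3n$-bit integer modulo $q$. For large $n$, this changes the probability of each value of $Y$ by a factor within $1\pm4^{-n}$. Each conditional probability changes by a factor within $1\pm3\cdot4^{-n}$, which adds at most $2^{-n}$ to the error for every observation. ∎

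## VI. Asymptotically Optimal Wiretap Protocols

**Theorem 8.** Fix a prime power $q$ and constants $\delta\in[0,1)$ and $\alpha\in(0,1/2)$. For all large $n$ there is a $(\delta n,O(2^{-n^\alpha}),0)_q$-resilient wiretap protocol of block length $n$ and rate $1-\delta-o(1)$.

*Proof.* Fix $\beta\in(\alpha,1/2)$ and put
$$u=\lfloor\delta n\rfloor,\qquad t=\lceil n^\beta\rceil,\qquad b=t-2\lceil n^\alpha\rceil,\qquad N=n-t.$$
Take $g$ and $\ell$ from Lemma 5 with $\kappa=(1-\delta)/2$, and take $H_s$ from Corollary 4 for codimension $u+t$. Since $t/b\to1$, the output length is
$$m=N-t\lceil (u+t)/b\rceil=(1-\delta-o(1))\,n.$$
For $(y,x)\in\mathbb F^t\times\mathbb F^N$, define
$$f(y,x)=H_{y+g(x)}(x).$$

*Inversion.* Given a message and $n-m$ further symbols, use $t$ of those symbols as a seed $s$. Use the other $N-m$ to select a preimage $x$ of the message under $H_s$, and output $(s-g(x),x)$. This is a bijection as required by Definition 6.

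*Extraction.* Consider a symbol-fixing source $(y,x)$ with at most $u$ fixed coordinates, and condition on $y$. Then $x$ is uniform on a coset of some $\mathbb F^I$ with $|I|\ge N-u\ge\kappa N$. By Lemma 5, the seed $s=y+g(x)$ is uniform on a set of at least $q^{t-\ell}$ elements.

Given $s$ as well, $x$ is uniform on a coset of
$$V=\mathbb F^I\cap\ker g.$$
This subspace has codimension at most $u+t$ and does not depend on $s$. Whenever $H_s(V)=\mathbb F^m$, the output $H_s(x)$ is exactly uniform. By Corollary 4, the remaining seeds have total probability at most
$$\frac{N^2q^b}{q^{t-\ell}}\le n^2q^{\ell-2n^\alpha}\le2^{-n^\alpha}.$$
So $f$ is a symbol-fixing $(n-u,2^{-n^\alpha})$-extractor, and Lemma 7 finishes the proof. ∎

## VII. Extension: Invertible Affine Extractors

The applications in [1] to noisy channels and network coding let the intruder observe linear forms. Such an intruder can read a linear seed, so we replace $g$ by a power map. We also reduce the entropy loss to $O(n^\alpha)$ for any $\alpha>0$. Fix a nontrivial additive character $\chi$ of $\mathbb F$.

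### A. Reducing the Entropy Loss

The first step is repeated extraction, as in Wigderson and Zuckerman [20].

**Lemma 9.** Let $\lambda\ge1$, $30\lambda\le k\le N$ and $\tau\ge6\lambda\log_2N$ be integers. There are explicit surjective linear maps $L_s\colon\mathbb F^N\to\mathbb F^{k-30\lambda}$, indexed by $s\in\mathbb F^\tau$, such that each subspace $V$ of dimension at least $k$ is mapped onto $\mathbb F^{k-30\lambda}$ for all but a $5N^3q^{-\lambda}$ fraction of the seeds.

*Proof.* We may assume that $\dim V=k$. Put $t=3\lambda$ and $b=2\lambda$, so that $k\ge10t$. Lemma 3 maps $V$ injectively into a space of dimension $k+u\le2N$, where $0\le u\le k/2+t$. With a second seed, Corollary 4 maps the image onto a space of dimension
$$k+u-t\lceil u/b\rceil\ \ge\ k-u/2-t\ \ge\ 3k/4-3t/2\ \ge\ \lceil k/2\rceil.$$
Keep $\lceil k/2\rceil$ output symbols. This round uses $6\lambda$ seed symbols and fails with probability at most $5N^2q^{-\lambda}$.

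After a successful round, the kernel inside $V$ has dimension $\lfloor k/2\rfloor$. Repeat for that dimension with fresh seeds, and stop when the dimension is below $10t$. There are at most $\log_2N$ rounds. If all succeed, each map is surjective on the common kernel in $V$ of the earlier ones, so their concatenation is surjective on $V$. Truncate it to $k-30\lambda$ symbols. If the result is not surjective on $\mathbb F^N$, the seed fails for every $V$, and we replace its map by a coordinate projection. ∎

### B. A Power Map Has Small Bias on Subspaces

Let $\Phi_d(x)=x^{1+q+\dots+q^{d-1}}$. It is a product of $d$ linear maps, so its coordinates over $\mathbb F$ are polynomials of degree at most $d$. Ben-Sasson and Kopparty [21] proposed these maps as affine extractors and treated the cubic one at entropy rates above $2/5$. We need every constant rate. The proof begins with the usual differencing, as in [3], and ends with a count of monomials known as the footprint bound [22].

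**Lemma 10.** Fix $\rho\in(0,1]$ and an integer $d\ge3/\rho$. Let $p$ be a large prime, $K=\mathbb F_{q^p}$, and $0\ne c\in K$. Let $X$ be an affine source, $\Lambda$ a linear map into $K$ such that $\Lambda X$ has dimension $r\ge\rho p$, and $Q$ a polynomial over $\mathbb F$ of degree less than $d$. Then
$$\Big|\mathbb E\,\chi\big(\mathrm{Tr}(c\,\Phi_d(\Lambda X))+Q(X)\big)\Big|\le2^{-\Omega(p)},$$
where the implied constant depends only on $\rho$ and $d$.

*Proof.* Let $\theta$ be the left side, and let $V\subseteq K$ be the subspace parallel to the support of $\Lambda X$. For $a\in\mathbb Z_p$, write $h^{[a]}=h^{q^a}$, and let $\|a\|$ be the distance from $a$ to $0$ on the cycle $\mathbb Z_p$. A *window* is a set $W_i=\{i,\dots,i+d-1\}\subseteq\mathbb Z_p$. Thus
$$\mathrm{Tr}(c\,\Phi_d(h))=\sum_{i\in\mathbb Z_p}c^{[i]}\prod_{a\in W_i}h^{[a]}.$$

*Step 1: Differencing.* For any $\mathbb F$-valued function $\phi$, we have $|\mathbb E\chi(\phi(X))|^2=\mathbb E\chi(\phi(X+h)-\phi(X))$, where $h$ is a uniform direction of the source. Apply this $d$ times, with Cauchy–Schwarz between applications. The differences annihilate $Q$ and turn the trace into the $\mathbb F$-valued multilinear form
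$$\Psi(h_1,\dots,h_d)=\sum_{i\in\mathbb Z_p}c^{[i]}\sum_{(a_1,\dots,a_d)}\ \prod_{u=1}^d h_u^{[a_u]},\tag{1}$$
where the inner sum is over the orderings of $W_i$. Hence
$$\theta^{2^d}\le\mathbb E_{h\in V^d}\,\chi(\Psi(h))=|\mathcal Z|/q^{r(d-1)},\tag{2}$$
where $\mathcal Z$ is the set of $(h_1,\dots,h_{d-1})\in V^{d-1}$ for which $\Psi(h_1,\dots,h_{d-1},\cdot)$ vanishes on $V$.

*Step 2: A basis for each argument.* For $u\in[d]$, consider the progression
$$P_u=\{ju^{-1}:j\in\mathbb Z,\ -r/2<j\le r/2\}\subseteq\mathbb Z_p.$$
We claim that the $r$ maps $h\mapsto h^{[a]}$ with $a\in P_u$ form a $K$-basis of the space of $\mathbb F$-linear maps $V\to K$. That space has dimension $r$ over $K$, so it suffices to prove independence.

The automorphism $\sigma(h)=h^{[u^{-1}]}$ has fixed field $\mathbb F$, since $\sigma^u(h)=h^q$. Applying a power of $\sigma$ to a dependence would give an operator $\sum_{j=0}^{r-1}c_j\sigma^j$ that vanishes on $V$, with coefficients not all zero. But any such operator $\sum_{j=0}^{e}c_j\sigma^j$ has kernel of dimension at most $e$. This is clear for $e=0$. In general, if $v\ne0$ is in the kernel, substituting $vh$ for $h$ gives an operator whose coefficients $c_j\sigma^j(v)$ sum to zero. It therefore factors as $\big(\sum_{j<e}c'_j\sigma^j\big)\circ(\sigma-1)$. Since $\ker(\sigma-1)$ has dimension one, induction proves the bound and the claim.

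The progressions have two further properties.

- (a) Every window lies in some $P_u$. By the pigeonhole principle applied to $0,i,\dots,di$, some $u\in[d]$ has $\|ui\|\le p/d\le r/3$. Then $\|ua\|\le r/3+d^2<r/2$ for all $a\in W_i$.
- (b) Every $a$ with $\|a\|<r/(2d)$ lies in all the $P_u$, since $\|ua\|<r/2$.

*Step 3: Isolating a diagonal.* Use these bases to expand (1) as a multilinear polynomial in the variables $z_{u,a}=h_u^{[a]}$, where $u\in[d]$ and $a\in P_u$. Let $J=\lfloor r/(8d^2)\rfloor$, and call the variables $z_{u,2dj+u}$ with $j\in[J]$ *special*.

Suppose that a term $\prod_u h_u^{[a_u]}$ of (1) contributes a monomial whose variables are all special. By (a), its window lies in some $P_u$. Its $u$th factor is then the single variable $z_{u,a_u}$, which must be special. Consequently every $a$ in the window has $\|a\|\le2dJ+2d<r/(2d)$. By (b), the whole term is the single monomial $\prod_v z_{v,a_v}$, and so $a_v=2dj_v+v$ for some $j_v\in[J]$. These indices form a window exactly when all the $j_v$ are equal.

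It follows that, for $j\in[J]$, the coefficient of $z_{d,2dj+d}$ in $\Psi$ is
$$c^{[2dj+1]}M_j+R_j,\qquad M_j=\prod_{u<d}z_{u,2dj+u},\tag{3}$$
where each monomial of $R_j$ has degree $d-1$ and contains a non-special variable. The $z_{d,a}$ are independent as functions on $V$, so the polynomials (3) vanish on $\mathcal Z$.

*Step 4: Counting.* The variables $z_{u,a}$ with $u<d$ separate the points of $\mathcal Z$. Their monomials therefore span the space of functions $\mathcal Z\to K$, which has dimension $|\mathcal Z|$ over $K$. On $\mathcal Z$ we can rewrite monomials in two ways.

- A factor $z_{u,a}^q$ is $\mathbb F$-linear in $h_u$, so it is a $K$-linear combination of variables. Substituting this lowers the degree.
- A factor $M_j$ can be eliminated by (3). This keeps the degree and lowers the number of special factors.

The rewriting terminates. So the space is spanned by the monomials that have all exponents below $q$ and are divisible by no $M_j$. The $M_j$ involve disjoint sets of variables, whence
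$$|\mathcal Z|\le q^{r(d-1)}\big(1-(1-1/q)^{d-1}\big)^J.$$
By (2), $\theta^{2^d}\le(1-2^{-d})^J$. Since $J=\Omega(p)$, the lemma follows. ∎

### C. The Construction and Analysis

**Theorem 11.** Fix a prime power $q$ and constants $\rho\in(0,1]$ and $0<\beta<\alpha<1$. For all large $n$ there is an explicit invertible affine $(\rho n,O(2^{-n^\beta}))$-extractor $f\colon\mathbb F^n\to\mathbb F^m$ with $m=\rho n-O(n^\alpha)$.

The case $q=2$, $\beta=\alpha/3$ is Theorem 28 of [1]. Taking $\rho=1-\delta$ and applying Lemma 7 extends Theorem 8 to intruders who observe $\delta n$ linear forms.

With a nonlinear seed, we can show directly only that the output has nearly full entropy. We correct it by adding a small-bias vector [14], a standard way to smooth such a distribution [23].

*Proof.* Put
$$\lambda=2\lceil n^\beta\rceil,\quad \tau=6\lambda\lceil\log_2n\rceil,\quad N=n-\tau,\quad k=\lceil\rho n\rceil-\tau,\quad d=\lceil9/\rho\rceil.$$
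By Bertrand's postulate, choose primes $p\in[N,2N]$ and $p'\in[n^\alpha,3n^\alpha]$. Note that $\tau=o(p')$, and let $m=k-30\lambda-p'$. We use four maps.

- $L_s\colon\mathbb F^N\to\mathbb F_{q^{p'}}\times\mathbb F^m$ is given by Lemma 9.
- $g(x)$ consists of the first $\tau$ coordinates of $\Phi_d(x)$, where $\mathbb F^N$ is embedded linearly in $\mathbb F_{q^p}$.
- $G(a)$, for $a\in\mathbb F_{q^{p'}}$, consists of the first $2\tau$ coordinates of $\Phi_{d+1}(a)$.
- $B(w)=(\mathrm{Tr}(w_1w_2^j))_{0\le j<m}$, for $w=(w_1,w_2)\in\mathbb F_{q^\tau}^2=\mathbb F^{2\tau}$.

For $(y,x)\in\mathbb F^\tau\times\mathbb F^N$, define
$$f(y,x)=z+B(G(a)),\qquad\text{where }(a,z)=L_{y+g(x)}(x).$$

*Inversion.* Given a message $v$ and $n-m$ further symbols, use $\tau+p'$ of them as $s$ and $a$. Use the rest to select $x$ with $L_s(x)=(a,\,v-B(G(a)))$, and output $(s-g(x),x)$. This is the required bijection.

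*The seed is rarely bad.* Take an affine source of dimension at least $\rho n$ and condition on $y$. The remaining part $X$ is an affine source of dimension at least $k\ge\rho p/3$. Write
$$S=y+g(X),\qquad (A_s,Z_s)=L_s(X),\qquad Z=Z_S,\qquad W=G(A_S).$$
Call $s$ *good* if $(A_s,Z_s)$ is uniform. Every nontrivial linear combination of the coordinates of $g$ has the form $\mathrm{Tr}(c\,\Phi_d)$ with $c\ne0$. Lemma 10 and Fourier inversion therefore give $\Pr[S=s]\le q^{-\tau}+2^{-\Omega(n)}\le2q^{-\tau}$. By Lemma 9,
$$\epsilon_0:=\Pr[S\text{ is not good}]\le10n^3q^{-\lambda}.$$
Also,
$$\mu(z):=\Pr[S\text{ good},\,Z=z]\le\sum_{s\text{ good}}\Pr[Z_s=z]\le q^{\tau-m}.\tag{4}$$

*$W$ is nearly uniform and independent of $Z$.* Fix a good $s$ and condition on $Z_s=z$, an event of probability $q^{-m}$. Then $X$ is still an affine source, and its linear image $A_s$ is uniform on $\mathbb F_{q^{p'}}$. The coordinates of $S$ have degree at most $d$ in $X$. Lemma 10, applied with degree $d+1$, gives
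$$\big|\mathbb E\big[\chi(c\cdot S+c'\cdot G(A_s))\mid Z_s=z\big]\big|\le\eta:=2^{-\Omega(p')}$$
for all $c\in\mathbb F^\tau$ and all nonzero $c'\in\mathbb F^{2\tau}$. By Fourier inversion,
$$\big|\Pr[S=s,\,G(A_s)=w\mid Z_s=z]-q^{-2\tau}\Pr[S=s\mid Z_s=z]\big|\le\eta.$$
Multiplying by $q^{-m}$ and summing over the good $s$ and over all $z,w$ yields
$$\sum_{z,w}\big|\Pr[S\text{ good},\,Z=z,\,W=w]-q^{-2\tau}\mu(z)\big|\le q^{3\tau}\eta.\tag{5}$$

*Smoothing.* Let $\nu$ be the distribution of $B(w)$ for uniform $w$, and write $\hat\phi(c)=\sum_z\phi(z)\chi(c\cdot z)$. For $c\ne0$, averaging over $w_1$ gives
$$\hat\nu(c)=\Pr\Big[\sum_j c_jw_2^j=0\Big]\le mq^{-\tau}.$$
By Cauchy–Schwarz, Parseval's identity and (4),
$$\big\|\mu*\nu-(1-\epsilon_0)q^{-m}\big\|_1^2\le\sum_{c\ne0}|\hat\mu(c)\hat\nu(c)|^2\le m^2q^{-2\tau}\cdot q^m\sum_z\mu(z)^2\le m^2q^{-\tau}.$$
Together with (5), this shows that the $\ell_1$ distance of the output $Z+B(W)$ from uniform is at most
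$$2\epsilon_0+q^{3\tau}\eta+mq^{-\tau/2}=O(2^{-n^\beta}).\qquad∎$$

**Remark 12.** The term $B(G(a))$ takes the place of Shaltiel's theorem in [1]. That theorem requires the seed to be extractable even after the output of the linear map has been fixed. At output length $\rho n-O(n^\alpha)$, the remaining source can have dimension $O(n^\alpha)$, which is below the range of Bourgain's extractor. This step of [1] thus appears to need an additional argument. The proofs above do not rely on it.

## References

[1] M. Cheraghchi, F. Didier and A. Shokrollahi, "Invertible extractors and wiretap protocols," *IEEE Trans. Inf. Theory*, 2012. arXiv:0901.2120.

[2] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Labs Tech. J.*, 1984.

[3] J. Bourgain, "On the construction of affine extractors," *Geom. Funct. Anal.*, 2007.

[4] R. Raz, O. Reingold and S. Vadhan, "Extracting all the randomness and reducing the error in Trevisan's extractors," *J. Comput. Syst. Sci.*, 2002.

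[5] R. Shaltiel, "How to get more mileage from randomness extractors," *Random Struct. Algorithms*, 2008.

[6] A. Yehudayoff, "Affine extractors over prime fields," *Combinatorica*, 2011.

[7] X. Li, "A new approach to affine extractors and dispersers," *CCC*, 2011.

[8] X. Li and Y. Zhong, "Non-malleable affine extractors with small error and complexity lower bounds," arXiv:2610.02407, 2026.

[9] A. Gabizon, R. Raz and R. Shaltiel, "Deterministic extractors for bit-fixing sources by obtaining an independent seed," *SIAM J. Comput.*, 2006.

[10] A. Rao, "Extractors for low-weight affine sources," *CCC*, 2009.

[11] D. Doron and O. Fridman, "Bit-fixing extractors for almost-logarithmic entropy," *APPROX/RANDOM*, 2025.

[12] F. Lin, M. Cheraghchi, V. Guruswami, R. Safavi-Naini and H. Wang, "Secret sharing with binary shares," *ITCS*, 2019. arXiv:1808.02974.

[13] G. Chandrasekaran, J. Goodman and D. Zuckerman, "Quadratic extractors," arXiv:2611.07266, 2026.

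[14] N. Alon, O. Goldreich, J. Håstad and R. Peralta, "Simple constructions of almost $k$-wise independent random variables," *Random Struct. Algorithms*, 1992.

[15] V. Guruswami, "List decoding from erasures: bounds and code constructions," *IEEE Trans. Inf. Theory*, 2003.

[16] V. Guruswami, C. Umans and S. Vadhan, "Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes," *J. ACM*, 2009.

[17] M. Cheraghchi, "Capacity achieving codes from randomness condensers," arXiv:0901.1866.

[18] G. Cohen, D. Doron and N. Goldgraber, "Algebraic-geometric Parvaresh–Vardy subspace designs and rank condensers," arXiv:2609.32834, 2026.

[19] V. Shoup, "New algorithms for finding irreducible polynomials over finite fields," *Math. Comp.*, 1990.

[20] A. Wigderson and D. Zuckerman, "Expanders that beat the eigenvalue bound: explicit construction and applications," *Combinatorica*, 1999.

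[21] E. Ben-Sasson and S. Kopparty, "Affine dispersers from subspace polynomials," *SIAM J. Comput.*, 2012.

[22] O. Geil and T. Høholdt, "Footprints or generalized Bezout's theorem," *IEEE Trans. Inf. Theory*, 2000.

[23] O. Goldreich and A. Wigderson, "Tiny families of functions with random properties: a quality-size trade-off for hashing," *Random Struct. Algorithms*, 1997.
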